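\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\def\ground{\mathbf{k}}

\begin{document}
\begin{abstract}
We give a short proof of the abstract Homological Perturbation Lemma of Chuang and Lazarev, including its bialgebra statements and its strengthening to a gauge equivalence. An abstract Hodge decomposition is determined by two subspaces, the image and the kernel of its homotopy. A perturbation leaves these subspaces fixed, and the subspaces of a tensor product depend only on those of the factors. These facts replace both the calculations in the perturbation algebra and the passage to its completion.
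\end{abstract}
\title{On flags and the abstract perturbation lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
The Homological Perturbation Lemma (HPL) describes what happens to a strong deformation retraction of complexes when the differential of the larger complex is changed; see \cite{Shih,Gug,Cra}, and \cite{GLS,HK} for the multiplicative version. Chuang and Lazarev \cite{CL} derived both versions from one theorem about a differential graded bialgebra $\hat A$, the localized perturbation algebra. Their theorem says that an explicit bialgebra involution of $\hat A$ exchanges the differential with its twist by the universal perturbation, and that two corner bialgebras of $\hat A$ are isomorphic. They also showed that the universal perturbation is gauge equivalent to the transferred one. Their proofs are calculations with generators and relations, and those involving the coproduct take place in a completion of $\hat A$. Huebschmann \cite{Hue} has since constructed the involution under weaker relations, again by calculation and without the coproduct.

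We prove all of these results of \cite{CL} from a single observation: \emph{the perturbed homotopy is the unique one having the same image and kernel as the original.} We call this pair of subspaces the flag of the homotopy. The flag of a tensor product can be written in terms of the flags of the factors, with no reference to differentials. Perturbation therefore commutes with tensor products, and this yields at once the existence of the coproduct on $\hat A$ and its compatibility with the involution. Moreover, one flag and two differentials give two splittings of the same space, and the obvious map from one splitting to the other is exactly the gauge transformation of \cite{CL}. We never differentiate or expand the inverses adjoined in $\hat A$, and we use no completion of it.

The linear algebra involved has several precedents. The three-term splitting attached to a retraction is classical \cite{RS}. There is a proof of the ordinary HPL by block elimination in this splitting, due to Sergeraert and formalized in \cite{PDHR}; Lemmas \ref{perturb} and \ref{basis} below may be read as a coordinate-free form of it. Coand\u{a} \cite[Appendix A]{Coa} proves the ordinary HPL by conjugating the differential and splits the perturbed complex. Barnes and Lambe \cite{BL} encode a retraction by its homotopy alone and show that the perturbation problem has an essentially unique solution. Compatibility with tensor products is proved by Vok\v{r}\'{\i}nek \cite{Vok} in an enriched categorical framework. Finally, our homotopies are generalized inverses with prescribed range and null space \cite{BG}, and the criterion in Lemma \ref{perturb} has a ring-theoretic counterpart in \cite{MP}. The contribution of this note is the use of flags to handle the coproduct (Lemma \ref{tensor} and Proposition \ref{phi}) and the resulting proof of the whole abstract theorem. No result of the papers just cited is assumed.

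\subsection{Notation and conventions}
Vector spaces are $\mathbb Z$-graded over a field $\ground$, subspaces are graded, and differentials have degree $1$. Commutators and tensor products obey the Koszul sign rule, and `dg' stands for `differential graded'. An element $x$ of degree $1$ in a dg algebra $(E,d)$ is Maurer--Cartan (MC) if $dx+x^2=0$; then $E^x$ denotes $E$ with the differential $d^x=d+[x,-]$. In any ring, if $1+sx$ has an inverse $\alpha$, then $1+xs$ has an inverse $\beta$, and
\begin{equation}\label{inv}
\alpha=1-\alpha sx,\qquad \beta=1-x\alpha s,
\end{equation}
as one sees by multiplying out. Statement numbers in \cite{CL} refer to the arXiv version.

Section \ref{flags} contains four lemmas on flags. In Section \ref{algebra} we apply them to the regular $\hat A$-module and its tensor square to obtain the main result, Theorem \ref{main}. The multiplicative HPL and the decomposition theorem for $A_\infty$ algebras are deduced at the end.

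\section{Abstract Hodge decompositions and their flags}\label{flags}
As in \cite{CL}, we regard a strong deformation retraction as a structure on the larger complex.
\begin{defi}
An \emph{abstract Hodge decomposition} (HD) on a complex $(V,\partial)$ consists of operators $s$ and $t$, of degrees $-1$ and $0$, with
\[
s^2=st=ts=0,\qquad t^2=t,\qquad \partial t=t\partial,\qquad s\partial+\partial s=1-t.
\]
A \emph{flag} in $V$ is a pair of subspaces $C\subset K$. A differential $\partial$ is \emph{transverse} to the flag if the map $\partial\colon C\to V/K$ is bijective. The flag of an HD is $sV\subset\ker s$.
\end{defi}

\begin{lemma}\label{flag}
Passing to the flag is a bijection from the HDs on $(V,\partial)$ to the flags to which $\partial$ is transverse. For the HD with flag $C\subset K$, the map $s\colon V/K\to C$ is inverse to $\partial$, and
\[
V=C\oplus tV\oplus\partial C,\qquad K=C\oplus tV.
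\]
The projections of $V$ onto its three summands are $s\partial$, $t$ and $\partial s$.
\end{lemma}
\begin{proof}
In an HD, $s$ induces a bijection $V/K\to C$, and $s\partial s=(1-t-\partial s)s=s$ says that $\partial$ is its inverse. So $\partial$ is transverse, and the flag determines $s$ and hence $t$.

Conversely, if $\partial$ is transverse to $C\subset K$, define $s\colon V\to V/K\to C$ by inverting $\partial$. It has image $C$ and kernel $K$, and satisfies $s^2=0$ and $s\partial s=s$. Thus $s\partial$ and $\partial s$ are orthogonal idempotents with images $C$ and $\partial C$. The complementary idempotent $t=1-s\partial-\partial s$ commutes with $\partial$, and $st=ts=0$. Lastly, $s$ kills $C\oplus tV$ and is injective on $\partial C$, so $K=C\oplus tV$.
\end{proof}

The \emph{tensor product} of HDs on $V$ and $W$ is the pair $S=s\otimes1+t\otimes s$, $T=t\otimes t$ on the complex $V\otimes W$. It is an HD: the products $S^2$, $ST$, $TS$ vanish term by term, $T$ is an idempotent chain map, and $[\partial,S]=(1-t)\otimes1+t\otimes(1-t)=1-T$.

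\begin{lemma}\label{tensor}
The flag of a tensor product depends only on the flags of the factors. It is
\[
C_V\otimes W+K_V\otimes C_W\ \subset\ C_V\otimes W+K_V\otimes K_W.
\]
\end{lemma}
\begin{proof}
Write $V\otimes W=(C_V\otimes W)\oplus(tV\otimes W)\oplus(\partial C_V\otimes W)$. The operator $S$ kills the first summand, acts as $1\otimes s$ on the second, and maps the third bijectively onto the first. Its image is therefore $C_V\otimes W+tV\otimes C_W$ and its kernel is $C_V\otimes W+tV\otimes K_W$. Now use $K_V=C_V\oplus tV$.
\end{proof}

For the rest of this section, $(s,t)$ is an HD on $(V,\partial)$ with flag $C\subset K$, and $D=\partial+x$ is a second differential on $V$.

\begin{lemma}\label{perturb}
The differential $D$ is transverse to $C\subset K$ if and only if $1+sx$ is invertible. In that case the HD $(s',t')$ on $(V,D)$ with flag $C\subset K$ is given by
\[
s'=\alpha s,\qquad t'=\alpha t\beta,\qquad\text{where }\ \alpha=(1+sx)^{-1},\quad \beta=(1+xs)^{-1}.
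\]
The maps $t'\colon tV\to t'V$ and $t\colon t'V\to tV$ are mutually inverse, and $t't=\alpha t$, $tt'=t\beta$.
\end{lemma}
\begin{proof}
Identify $V/K$ with $C$ by means of $s$. Then $D\colon C\to V/K$ becomes $sD|_C=(1+sx)|_C$. Since $1+sx$ induces the identity on $V/C$, it is bijective precisely when its restriction to $C$ is. This proves the criterion, and inverting $D$ gives $s'=\alpha s$. Now \eqref{inv} reads
\begin{equation}\label{inv'}
\alpha=1-s'x,\qquad\beta=1-xs'.
\end{equation}
On $K$, both $t$ and $t'$ are projections along $C$, so they give mutually inverse maps between the complements $tV$ and $t'V$. Multiply $t'=1-s'D-Ds'$ by $t$ on either side. As $s't=ts'=0$ and $t$ commutes with $\partial$, we get $t't=(1-s'x)t=\alpha t$ and $tt'=t(1-xs')=t\beta$. Hence $t'=(t't)(tt')=\alpha t\beta$.
\end{proof}

\begin{lemma}\label{basis}
Suppose that $1+sx$ is invertible, and put
\begin{equation}\label{ug}
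u=1-t+\alpha t+xs,\qquad g=(1+t-\alpha t)\beta,\qquad \xi=tx\alpha t.
\end{equation}
Then $g=u^{-1}$, $ut=\alpha t$, $tg=t\beta$ and $gDu=\partial+\xi$.
\end{lemma}
\begin{proof}
Lemma \ref{flag} gives two splittings of $V$. By Lemma \ref{perturb}, they are matched by the bijection
\[
C\oplus tV\oplus\partial C\longrightarrow C\oplus t'V\oplus DC,\qquad c+h+\partial b\longmapsto c+t'h+Db.
\]
In terms of the three projections, this map is $s\partial+t't+Ds=1-t+t't+xs=u$. Its inverse is obtained by exchanging the two HDs, and is $s'D+tt'+\partial s'=1-t'+tt'-xs'=g$. The same expressions show that $ut=t't$ and $tg=tt'$.

On $C\oplus\partial C$ we have $Du=u\partial$ by construction, and $\xi=0$. For $h\in tV$, the element $Duh=Dt'h$ lies in $t'V$, where $g$ acts as $t$. So $gDuh=t(\partial+x)t'h=\partial h+\xi h$.
\end{proof}

\section{The perturbation algebra and its involution}\label{algebra}
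\subsection{Definition and the regular module}
\begin{defi}[\cite{CL}]
The \emph{perturbation algebra} $A$ has generators $s,t,x$ of degrees $-1,0,1$ and relations $s^2=st=ts=0$, $t^2=t$. It is a dg bialgebra with
\begin{align*}
ds&=1-t,& dt&=0,& dx&=-x^2,\\
\Delta s&=s\otimes1+t\otimes s,&\Delta t&=t\otimes t,&\Delta x&=x\otimes1+1\otimes x,\\
\epsilon(s)&=0,&\epsilon(t)&=1,&\epsilon(x)&=0;
\end{align*}
the axioms are immediate on generators. The dg algebra $\hat A$ is obtained from $A$ by adjoining inverses $\alpha$ of $1+sx$ and $\beta$ of $1+xs$.
\end{defi}

Define $s'=\alpha s$ and $t'=\alpha t\beta$ in $\hat A$, and define $u,g,\xi\in\hat A$ by \eqref{ug}. Take $(V,\partial)=(\hat A,d)$, with $\hat A$ acting by left multiplication, and let $D=\partial+x$. The operators $[\partial,a]$ and $[D,a]$ are then the multiplications by $da$ and $d^xa$. So Section \ref{flags} applies, and its identities hold in $\hat A$, as one sees by evaluating them at $1$. In particular, the fact that $(s',t')$ is an HD on $(V,D)$ means that
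\begin{equation}\label{rel}
s'^2=s't'=t's'=0,\qquad t'^2=t',\qquad d^xs'=1-t',\qquad d^xt'=0.
\end{equation}

\subsection{The abstract perturbation lemma}
We first construct the involution and the coproduct; this is \cite[Proposition 3.4]{CL}.

\begin{prop}\label{phi}
The dg bialgebra structure of $A$ extends uniquely to $\hat A$. There is a unique algebra endomorphism $\phi$ of $\hat A$ with
\[
\phi(s)=\alpha s,\qquad\phi(t)=\alpha t\beta,\qquad\phi(x)=-x.
\]
It is an involutive automorphism of graded bialgebras, and $\phi(\alpha)=\alpha^{-1}$, $\phi(\beta)=\beta^{-1}$.
\end{prop}
\begin{proof}
By \eqref{rel}, the formulas define an algebra map $A\to\hat A$. By \eqref{inv'}, it sends $1+sx$ to $\alpha$ and $1+xs$ to $\beta$. So it extends to $\hat A$ and inverts $\alpha$ and $\beta$, whence $\phi^2$ fixes $s$, $t$ and $x$.

Now consider $V\otimes V=\hat A\otimes\hat A$. The tensor square of $(s,t)$ is multiplication by $S=\Delta s$ and $T=\Delta t$. The tensor square of $(s',t')$ is an HD for the differential $D\otimes1+1\otimes D$, which differs from the original one by $X=\Delta x$. By Lemma \ref{tensor}, \emph{these two HDs have the same flag}. The perturbed differential is thus transverse to that flag, and Lemma \ref{perturb} shows that $1+SX$ and $1+XS$ act bijectively, with
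\begin{equation}\label{co}
s'\otimes1+t'\otimes s'=(1+SX)^{-1}S,\qquad t'\otimes t'=(1+SX)^{-1}T(1+XS)^{-1}.
\end{equation}
An element of an algebra that acts bijectively by left multiplication is invertible. Hence $\Delta$ extends to an algebra map $\hat A\to\hat A\otimes\hat A$. The counit extends too, with $\epsilon(\alpha)=\epsilon(\beta)=1$. The dg bialgebra axioms persist, because an algebra map out of $\hat A$, or a derivation along one, is determined by its values on $A$.

The equalities \eqref{co} now say that $(\phi\otimes\phi)\Delta=\Delta\phi$ on $s$ and $t$. This also holds on the primitive element $x$, and $\epsilon\phi=\epsilon$ on all three generators.
\end{proof}

The main result follows. Its first two parts are \cite[Theorem 3.5]{CL}, and the third is the strengthening given in \cite[Theorem 3.11]{CL}.

\begin{theorem}\label{main}\
\begin{enumerate}
\item We have $\phi d=d^x\phi$. Thus $\phi\colon\hat A\to\hat A^x$ and $\phi\colon\hat A^x\to\hat A$ are isomorphisms of dg bialgebras.
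\item The element $\xi=tx\alpha t$ is MC, and $tat\mapsto\alpha(tat)\beta$ is an isomorphism of dg bialgebras
\[
(t\hat At,\ d^\xi)\longrightarrow\big((\alpha t\beta)\hat A(\alpha t\beta),\ d^x\big).
\]
\item The invertible element $g=(1+t-\alpha t)\beta$ is a gauge equivalence from $x$ to $\xi$, that is, $gxg^{-1}-d(g)g^{-1}=\xi$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Both sides are derivations along $\phi$. They agree on $s$ and $t$ by \eqref{rel}, and both send $x$ to $-x^2$. The rest follows from Proposition \ref{phi}.

(3) Evaluating $gDg^{-1}=\partial+\xi$ (Lemma \ref{basis}) at $1$ gives $gxg^{-1}+g\,d(g^{-1})=\xi$, and $g\,d(g^{-1})=-d(g)g^{-1}$.

(2) Since $D=u(\partial+\xi)g$, the operator $\partial+\xi$ has square zero, so $\xi$ is MC, and the conjugation $a\mapsto uag$ is an isomorphism of dg algebras $\hat A^\xi\to\hat A^x$. As $ut=\alpha t$ and $tg=t\beta$, it sends $tat$ to $(\alpha t)a(t\beta)$, and in particular $t$ to $t'$. It therefore restricts to the stated map, which is an isomorphism of dg algebras $t\hat At\to t'\hat At'$. The idempotents $t$ and $t'=\phi(t)$ are grouplike, so both corners are graded bialgebras. The products $\alpha t=t't$ and $t\beta=tt'$ are grouplike as well, so the map preserves coproduct and counit. The target is a dg bialgebra by (1), and hence so is the source.
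\end{proof}

\begin{rem}
It is also noted in \cite{CL} that $\phi$ commutes with the graded anti-automorphism $\rho$ which fixes $s,t$ and negates $x$. Indeed, $\rho$ exchanges $\alpha$ and $\beta$, so it fixes $\alpha t\beta$ and $\alpha s=s\beta$.
\end{rem}

\subsection{The multiplicative case and the decomposition theorem}
The ordinary HPL is contained in Lemmas \ref{perturb} and \ref{basis}. For the multiplicative one, call an HD on a dg algebra $R$ \emph{multiplicative} if the product $R\otimes R\to R$ intertwines its tensor square with the HD itself.

\begin{cor}\label{mult}
Let $(s,t)$ be a multiplicative HD on $(R,\partial)$, and let $x$ be a derivation of degree $1$ with $(\partial+x)^2=0$ and $1+sx$ invertible. Then $(\alpha s,\alpha t\beta)$ is a multiplicative HD on $(R,\partial+x)$. The operators $\alpha t$ and $t\beta$ are multiplicative and give mutually inverse isomorphisms between $(tR,\partial+\xi)$ and $(\alpha t\beta R,\partial+x)$.
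\end{cor}
\begin{proof}
The space $R$ is an $\hat A$-module, and its product is $A$-linear, hence $\hat A$-linear. The multiplicativity statements therefore follow from \eqref{co}, and the others from Lemmas \ref{perturb} and \ref{basis}.
\end{proof}

An $A_\infty$ structure on a complex $V$ is a continuous derivation $m$ of degree $1$ of the completed tensor algebra $R=\hat TW$, where $W$ is the suspended dual of $V$, such that $m$ raises tensor length and $(\partial+m)^2=0$. An HD on $V$ gives one on $W$, and its tensor powers give a multiplicative HD on $R$. Put $x=m$. Then $1+sx$ is invertible by the geometric series. Let $\bar u$ be the continuous algebra endomorphism of $R$ agreeing with $u=g^{-1}$ on $W$, and let $\check m$ be the continuous derivation agreeing with $\xi$ on $W$. The next statement is the explicit form \cite[Theorem 3.14]{CL} of the decomposition theorem, for which see also \cite{Kaj}.

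\begin{cor}
The map $\bar u$ is an automorphism, and $(\partial+m)\bar u=\bar u(\partial+\check m)$. Thus $(V,m)$ is $A_\infty$ isomorphic to the direct sum of an $A_\infty$ algebra on $tV$, which is minimal if $\partial t=0$, and the contractible complex $(1-t)V$ with zero products.
\end{cor}
\begin{proof}
The operator $u-1=(\alpha-1)t+ms$ raises tensor length, so $\bar u$ is invertible. On $tR=\hat T(tW)$ the operator $u$ equals $\alpha t$, which is multiplicative, so $u=\bar u$ there. For $w\in W$ we have $\partial w\in W$ and $\xi w\in tR$, and Lemma \ref{basis} gives
\[
(\partial+m)\bar uw=u(\partial w+\xi w)=\bar u(\partial+\check m)w.
\]
Two continuous derivations along $\bar u$ that agree on $W$ are equal. Finally, $\check m$ kills $(1-t)W$ and maps $tW$ into $\hat T(tW)$, which is the asserted direct sum.
\end{proof}

\end{document}
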